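\documentclass[prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\GL}{\mathrm{GL}^{+}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Stimulus sequences realize every logic on the oscillator death states\\ of a laterally inhibited array}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Relaxation oscillators coupled by lateral inhibition have many stationary patterns, and simulations have shown that stimuli can transform these patterns like a logic gate. We determine which transformations are possible. For FitzHugh-Nagumo rings and chains of any size, at the parameter values of those simulations, we prove that \emph{every} map of the set of patterns to itself is realized by a sequence of on/off stimuli of one fixed amplitude. No feedback, auxiliary oscillators or encoding are needed. In particular, no energy function orders the transitions. The mechanism is a reversal in the order of activator and inhibitor modes near the knee of the nullcline, which lets a one-sided stimulus undo dissipation.
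\end{abstract}
\maketitle

Reaction and diffusion can hold a medium in any of a large number of spatial patterns~\cite{Turing}. If the patterns are read as symbols, a stimulus that converts one into another performs a computation. This idea has led to NOR gates made of chemical droplets~\cite{Wang} and to reaction networks that emulate cellular automata~\cite{Scalise}. Very recently, a purpose-built reaction-diffusion system was proved to simulate all Turing machines~\cite{Cotler}. Multistable mechanical networks have likewise been designed to follow chosen pathways~\cite{Liu,Pinan}. In all these cases the medium is engineered for the task. Much less is known about what a given medium can be made to do by stimulation alone.

A natural setting for this question is an array of identical relaxation oscillators that exchange only their inhibitor~\cite{Toiya}. Strong coupling arrests the array in Spatially Patterned Oscillator Death (SPOD) states, which can be read as binary strings~\cite{Singh,Menon}. Shamim, Menon and Sinha~\cite{SMS} proposed that the map induced on these strings by a stimulus be regarded as the logic of the array. For ten oscillators they catalogued numerically the maps induced by single pulses, and exhibited a Fredkin gate whose control line is the presence of the pulse. They also found that the transitions run towards absorbing states, and interpreted this through an energy landscape.

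In this paper we determine the full repertoire of the same model, with the same parameters and stimulus amplitude. Once pulses may be applied in succession, every logic occurs, for every size of the array. One fixed sequence acts correctly on all input patterns, and the whole pattern serves as both input and output. No larger class of maps on the SPOD states exists. All results are analytical, and complete proofs are given in the Supplementary Information (SI).

The model of Ref.~\cite{SMS} consists of $N$ FitzHugh-Nagumo units,
\begin{align}
\dot u_i&=u_i(1-u_i)(u_i-\alpha)-v_i,\nonumber\\
\dot v_i&=\epsilon(ku_i-v_i-b)+D_v(v_{i-1}+v_{i+1}-2v_i)+A_i ,
\label{model}
\end{align}
with $\alpha=0.139$, $k=0.6$, $b=0.16$, $\epsilon=10^{-3}$ and $D_v=2\times10^{-3}$. They form either a ring ($N\ge3$) or a chain ($N\ge2$) ending in passive cells, $\dot v_0=D_v(v_1-v_0)$ and $\dot v_{N+1}=D_v(v_N-v_{N+1})$. A \emph{protocol} sets $A_i=A=8\times10^{-4}$ on a chosen, possibly empty, set of sites and $A_i=0$ on the rest, for a duration $\tau$. We use scaled variables $x,y$ in place of $u,v$, in which the cubic nullcline is $y=3x-x^3$ (SI, Sec.~I). A SPOD state is a steady state of the unstimulated array with each oscillator on the high ($x_i\ge1$) or the low ($x_i\le-1$) branch. These are read as $1$ and $0$.

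We first need to know the states. Call a string \emph{allowed} if every oscillator has a neighboring oscillator with the opposite symbol. The following rule was observed numerically in Ref.~\cite{SMS}.

\textbf{Theorem 1.} \emph{Each allowed string is represented by exactly one SPOD state, which is asymptotically stable. There are no other SPOD states.}

For $N=10$ this gives the $68$ chain states and $122$ ring states reported there. All of them lie in the box $\mathcal B=\{|x_i|\le2,\ |y_i|\le2\}$.

We now turn to transitions between the states. Our main result allows the inputs to be arbitrary points of this box.

\textbf{Theorem 2.} \emph{Let $z_1,\dots,z_M\in\mathcal B$ be distinct, and let $\sigma_1,\dots,\sigma_M$ be any SPOD states, not necessarily distinct. For every sufficiently small $\tau$ there is one finite sequence of protocols, each of duration $\tau$, after which the array started at $z_m$ converges to $\sigma_m$, for all $m$.}

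Taking the $z_m$ to be the SPOD states themselves shows that every map of this set to itself is realized. For the ring of ten oscillators there are $122^{122}>10^{254}$ such maps, whereas a single pulse of given duration offers at most $1023$. Any Boolean function from $q$ bits to $q$ bits can be evaluated in place on $2q$ oscillators. Moreover, for each $N$, three fixed sequences generate all maps, and they tolerate persistent small disturbances however many are applied in succession (SI, Sec.~VI).

Theorem 2 is a statement of ensemble controllability, since one input must steer many initial states at once. Lie bracket criteria for this property are known for systems that are linear in the controls, where every motion can be reversed~\cite{AS}. They do not apply to Eq.~(\ref{model}), which is strongly dissipative and whose stimulus is bounded and can only add inhibitor. The proof has to recover reversibility from the dynamics.

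It does so in four stages. First, uniform stimulation collects all inputs into a small cluster without merging them. Second, the cluster is carried around closed loops near the lower knee of the nullcline. On one side of the knee all inhibitor-type modes have larger growth rates than all activator-type modes, and on the other side the order is reversed. We show that this reversal makes every orientation-preserving linear deformation of the cluster attainable. Third, these deformations magnify the weak nonlinearity of a single loop into an exact quadratic shear, and shears rearrange the cluster at will. Finally, the cluster is moved to an unstable uniform state whose unstable manifold meets the basin of every SPOD state. Each point then falls into its assigned basin.

This also delimits the energy picture of Ref.~\cite{SMS}. By Theorem 2, one stimulus sequence, applied repeatedly, takes the array through all SPOD states in a single cycle. Any function of the states that never increases under this sequence is constant. The sources, sinks and absence of cycles found for single short pulses are therefore properties of those pulses, and place no restriction on the medium.

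To conclude, lateral inhibition in a uniform array with two species suffices for every logic on its stationary patterns. We have proved existence, and have not bounded the length of the sequences, the required $\tau$ or the size of the tolerance. Counting shows that most maps need a number of protocols exponential in $N$, and our construction passes through very small clusters, so it is not a laboratory recipe. Finding short and robust sequences for useful maps remains open.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
\textbf{\large SUPPLEMENTARY INFORMATION}
\end{center}

\section*{I. Scaled equations}

Let $\rho=\sqrt{1-\alpha+\alpha^2}/3$, $u_c=(1+\alpha)/3$ and $v_c=u_c(1-u_c)(u_c-\alpha)$. Put $u=u_c+\rho x$ and $v=v_c+\rho^3y$, and use $\epsilon t$ as time. With $F(x)=3x-x^3$, the model becomes
\begin{equation}
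\delta\dot x_i=F(x_i)-y_i,\qquad
\dot y_i=\kappa x_i-y_i+\beta+2(y_{i-1}+y_{i+1}-2y_i)+a_i .
\label{scaled}
\end{equation}
The passive cells obey $\dot y_0=2(y_1-y_0)$ and $\dot y_{N+1}=2(y_N-y_{N+1})$. Here $\kappa=k/\rho^2$, $\beta=(ku_c-v_c-b)/\rho^3$, $\delta=\epsilon/\rho^2$ and $a_i=A_i/(\epsilon\rho^3)$. Let $\bar a$ be the scaled value of $A$. From $\rho^2\approx0.0978134$, $\rho^3\approx0.0305913$ and $v_c\approx0.0566818$ we have
\[
6.134\le\kappa\le6.135,\qquad 0.363\le\beta\le0.364,\qquad 0.0102\le\delta\le0.0103,\qquad \bar a>26 .
\]
Only these bounds are used.

The state is $z=(x,y)\in\R^n$, where $n=N+N'\ge6$ and $N'$ is the number of cells ($N$ for the ring, $N+2$ for the chain). Let $\Pi:\R^N\to\R^{N'}$ be the inclusion of oscillators among cells. Then $\dot y=\Pi(\kappa x+\beta+a)-Gy$, where $G$ is $\Pi\Pi^T$ plus twice the graph Laplacian. The matrix $G$ is symmetric with $0<G\le9$. For $t\ge0$, $e^{-Gt}$ has nonnegative entries and row sums at most $1$.

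The difference $(\xi,\eta)$ of two solutions $z,\tilde z$ with the same stimulus satisfies
\begin{equation}
\frac12\frac{d}{dt}\left(\kappa\delta|\xi|^2+|\eta|^2\right)
=\kappa\sum_i\xi_i\,[F(x_i)-F(\tilde x_i)]-\eta^TG\eta .
\label{diss}
\end{equation}
If $x_i$ and $\tilde x_i$ lie on the same outer branch for each $i$, the right side is negative unless $z=\tilde z$.

A \emph{program} is a measurable stimulus $a(t)\in[0,\bar a]^N$ on a finite time interval. We identify it with its flow map. This map is defined everywhere because the cubic is dissipative. It is injective and analytic, and its derivative lies in $\GL$, the group of real $n\times n$ matrices with positive determinant. Programs are converted to on/off protocols at the end of Sec.~V.

\section*{II. SPOD states of the chain and the ring}

Represent a string by signs $s_i=\pm1$, and put $X=s_ix_i$, $Y=s_iy_i$. Without stimulus,
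\[
\delta\dot X=F(X)-Y,\qquad \dot Y=\kappa X-5Y+I,\qquad I=s_i\,[\beta+2(y_{i-1}+y_{i+1})].
\]
For $-0.62\le\ell\le F(5/3)=10/27$, let $R(\ell)$ be the convex region
\[
1\le X\le2,\qquad Y\le2,\qquad Y\le F(X)+0.117(X-1),\qquad Y\ge\ell,\qquad Y+\tfrac1{20}\left(X-\tfrac53\right)\ge\ell .
\]
The last two inequalities define its \emph{lower faces}. We use Nagumo's theorem: a closed convex set is forward invariant if the vector field points inward or is tangent at every boundary point.

\textbf{Lemma 1.} \emph{(a) If $I\le3.624$, the field points inward or is tangent on all faces other than the lower ones. (b) On a lower face, the left side of the defining inequality grows at a rate of at least $5\kappa/3-5\ell+I$.}

\emph{Proof.} (a) The faces $X=1$ and $X=2$ are immediate from $|Y|\le2$. With $d=X-1$ we have $F=2-3d^2-d^3$ and
\[
\dot Y\le6.135\,d+5(2-Y)-0.241 .
\]
On the face $Y=2$ the third inequality forces $d\le0.039$, so $\dot Y<0$. This also covers the corner $(1,2)$. On the rest of the curved face, $d\ge0.038$ and $-\dot X=0.117d/\delta\ge11.3d$. Hence
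\begin{align*}
\frac{d}{dt}[Y-F(X)-0.117d]
&\le6.135d+5(3d^2+d^3-0.117d)-0.241-11.3d\,(6d+3d^2-0.117)\\
&\le-(52.8d^2-6.88d+0.241)<0,
\end{align*}
since $6.88^2<4\times52.8\times0.241$.

(b) On the face $Y=\ell$ we have $X\ge5/3$, which gives the claim. On the slanted face the rate $\kappa X-5Y+I+[F(X)-Y]/(20\delta)$ is concave in $X\in[1,5/3]$, so it suffices to check the endpoints. At $X=5/3$ use $\ell\le F(5/3)$. At $X=1$ use $(2-\ell-\frac1{30})/(20\delta)>7>\frac23\kappa+\frac16$. $\square$

\textbf{Proof of Theorem 1.} For an allowed string $s$, let $K_s$ be the set in which high sites lie in $R(0.01)$, low sites lie in $R(10/27)$, and passive cells have $|y|\le2$. Each oscillator has an opposite neighbor. Therefore
\[
-7.637\le I\le0.364+4-\tfrac{20}{27}<3.624\quad\text{(high)},\qquad
-8.364\le I\le-0.363+4-0.02<3.624\quad\text{(low)}.
\]
The rate in Lemma 1(b) is positive in both cases. For low sites it exceeds $10.223-1.852-8.364>0$. Thus $K_s$ is invariant. Being compact and convex, it contains a steady state $\sigma_s$ by Brouwer's theorem.

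Since $\dot Y<0$ at $(1,2)$, this state has $|x_i|>1$ for all $i$. Equation~(\ref{diss}) then shows that $\sigma_s$ is asymptotically stable, attracts all of $K_s$, and is the only SPOD state with string $s$.

Conversely, any steady state has $|y_i|\le2$. Indeed, a maximum $y_i>2$ would force $x_i<-2$ and $\dot y_i<0$, and a minimum below $-2$ is excluded similarly. Suppose that sites $-1,0,1$ of a ring have the same sign, and multiply all variables by that sign. Label the sites so that $Y_1\le Y_{-1}$. The equation at site $0$ gives $4Y_1\le5Y_0-\kappa+\beta$. The equation at site $1$ then gives
\[
\kappa X_1\le5Y_1-2Y_0+4+\beta\le\tfrac{17}{4}Y_0-\tfrac54(\kappa-\beta)+4+\beta<5.66 ,
\]
which contradicts $X_1\ge1$. A steady state of the chain extends by reflection to a ring of $2N$ sites, so the chain is covered too. $\square$

For the chain, the first and last runs of equal symbols have length $1$, and the others have length $1$ or $2$. The number of states is thus twice the $(N-1)$th term of the Fibonacci sequence $1,1,2,\dots$. (The formula in Ref.~\cite{SMS} has index $N$, but the count $68$ given there is correct.)

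\section*{III. Steering through uniform states}

Let $e(c)$ be the uniform state with $x_i=c$ and $y_i=F(c)$. It is held stationary by the stimulus $a(c)=F(c)-\kappa c-\beta$, which decreases with $c$. Define $c_0<-2$ by $a(c_0)=26$. Then $0<a(c)<\bar a$ on $[c_0,-1/6]$. We write
\[
e=e(-1.1),\qquad e_*=e(-1/6).
\]
A \emph{loop} is a program that maps $e$ to itself. The Jacobian of Eq.~(\ref{scaled}) depends only on $x$:
\[
L(x)=\begin{pmatrix}-m/\delta&-\Pi^T/\delta\\ \kappa\Pi&-G\end{pmatrix},\qquad m=\mathrm{diag}(3x_i^2-3).
\]
We write $L_c$ for its value at $e(c)$, and set $L_+=L_{-1.1}$ and $L_-=L_{-0.9}$.

\emph{Prescribing a path.} As for flat control systems~\cite{Flat}, we may prescribe $x(t)$ and put $y_i=F(x_i)-\delta\dot x_i$. The passive cells then follow their own equations, and $a_i$ is read off from Eq.~(\ref{scaled}). For a slow uniform path $x_i=c(t)$ in $[c_0,-1/6]$, this stimulus is close to $a(c(t))$ and hence admissible. So any of these uniform states can be steered arbitrarily close to any other.

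\emph{Local control.} The linearizations at $e$ and $e_*$ satisfy Kalman's rank condition. Modulo the controlled directions, $L\partial_{y_i}$ is a multiple of $\partial_{x_i}$, except at the ends of the chain. There it combines $\partial_{x_i}$ with the passive direction. A second application of $L$ separates the two, because $m_i/\delta\ne2$. So at $e$ there is a smooth family $\varphi_\zeta$ of programs of unit duration, for small $\zeta\in\R^n$, in which $\varphi_0$ is the holding stimulus and
\begin{equation}
\varphi_\zeta(e)=e+\zeta+O(|\zeta|^2),\qquad D\varphi_0(e)=e^{L_+}.
\label{local}
\end{equation}
By the implicit function theorem, $e$ can be steered exactly to and from all nearby points. The same holds at $e_*$. In particular, some program maps $e$ exactly to $e_*$.

\textbf{Lemma 2 (collection).} \emph{Any finite subset of $\mathcal B$ is mapped into any given neighborhood of $e$ by some program.}

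\emph{Proof.} Apply $a_i=26$ at all sites. The box $-3.7\le x_i\le2$, $-2\le y_i\le39$ is invariant, because $F(-3.7)>39$, $F(2)=-2$, $2\kappa+\beta+26<39$ and $-3.7\kappa+\beta+26>3.66$. The last inequality gives $y(t)-3.66\ge e^{-Gt}[y(0)-3.66]$ componentwise. Eventually, therefore, all $y_i\ge3$, and from a later time on all $x_i\le-2$. By Eq.~(\ref{diss}) each solution converges to $e(c_0)$. Now follow a slow uniform path to $e$. $\square$

\textbf{Lemma 3 (release).} \emph{For each allowed string $s$ there is a solution $z^s(t)$, $t\le0$, with constant stimulus $a(-1/6)$, such that $z^s(t)\to e_*$ as $t\to-\infty$ and $z^s(0)$ lies in the basin of $\sigma_s$ for the unstimulated array.}

\emph{Proof.} The deviation $(\xi,\eta)$ from $e_*$ obeys
\[
\delta\dot\xi_i=\xi_i\left(\tfrac{35}{12}+\tfrac12\xi_i-\xi_i^2\right)-\eta_i,\qquad \dot\eta=\kappa\Pi\xi-G\eta .
\]
The bracket is at least $35/36$ for $|\xi_i|\le7/6$. Put $r(t)=\frac76e^{80t}$. Given a continuous $\hat\xi$ with $|\hat\xi_i|\le r$ on $t\le0$, define
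\[
\eta(t)=\kappa\int_{-\infty}^te^{-G(t-t')}\Pi\hat\xi(t')\,dt',\qquad\text{so that}\qquad|\eta_i|\le\kappa r/80 .
\]
Solve the first equation backwards from $\xi_i(0)=7s_i/6$. Wherever $|\xi_i|=r$ we have $d|\xi_i|/dt\ge(35/36-\kappa/80)\,r/\delta>80r$. Hence $|\xi_i|\le r$ for all $t\le0$.

The map $\hat\xi\mapsto\xi$ is continuous for locally uniform convergence and has an equi-Lipschitz image. It has a fixed point by the Schauder--Tychonoff theorem, and this defines $z^s$. At $t=0$, high sites have $x_i=1$, low sites have $x_i=-4/3$, and all cells have $-0.585\le y_i\le-0.405$.

Now remove the stimulus. Let $\theta$ grow from $0$ to $1$ according to $\dot\theta=10-4\theta$, and put
\[
\ell=-0.62+0.63\,\theta,\qquad H=0.62+\theta .
\]
We claim that the following conditions, which hold initially, persist.
\begin{itemize}
\item High sites lie in $R(\ell)$.
\item Low sites lie in $R(10/27)$, with $X\le5/3$ and $Y\le H$.
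\item Passive cells have $-H\le y\le2$.
\end{itemize}
These conditions imply $-H\le y_i\le2$ for every cell, so the passive bounds are preserved.

At a high site, $I<3.624$ as before. The rate in Lemma 1(b) is at least $10.586-5\ell-4H=11.206-7.15\theta$, which exceeds $\dot\ell=6.3-2.52\theta$.

At a low site, $-8.364\le I\le-\beta+2(H-\ell)<3.22$, so $R(10/27)$ is preserved. The bound $X\le5/3$ is preserved because $Y\ge F(5/3)$. On $Y=H$ we have $\dot Y\le9.862-3H-2\ell=9.242-4.26\theta<\dot H$.

This proves the claim. At $\theta=1$ we have $\ell=0.01$, so the state lies in $K_s$. $\square$

\textbf{Lemma 4 (accessibility).} \emph{(a) The second-order Taylor expansions at $e$ of loops contain a nonempty open set. This remains true for loops whose duration is arbitrarily close to $1$ and whose stimulus is arbitrarily close to $a(-1.1)$. (b) There is a matrix $Q\in\GL$ such that every $z$ near $e$ is mapped to $e$ by a program with derivative $Q$ at $z$.}

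\emph{Proof.} Let $f$ be the unstimulated vector field. Let $\mathfrak g$ be the Lie algebra generated by the fields with constant stimuli in some open set. It contains $f$ and $\partial_{y_i}$ for each oscillator $i$. We show that it contains all polynomial fields of degree at most two.

The field $[\partial_{y_i},f]$ is constant, and bracketing $f$ with it twice gives a nonzero multiple of $x_i\partial_{x_i}$. Split $f$ into joint eigenvectors of the commuting operators $\mathrm{ad}(x_i\partial_{x_i})$. This shows that $x_i^3\partial_{x_i}$, $y_i\partial_{x_i}$, $x_i\partial_{y_i}$ and $(Gy)\cdot\partial_y$ lie in $\mathfrak g$. So does
\[
y_i\partial_{y_i}=x_i\partial_{x_i}-[x_i\partial_{y_i},\,y_i\partial_{x_i}].
\]
Splitting $(Gy)\cdot\partial_y$ under the operators $\mathrm{ad}(y_i\partial_{y_i})$ gives $y_j\partial_{y_{j'}}$ for all adjacent cells $j,j'$, including passive ones. By connectedness, $\mathfrak g$ contains all linear fields, and hence all constant fields.

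It follows that $x_i^2\partial_{x_i}\in\mathfrak g$, and that the quadratic fields in $\mathfrak g$ form a $\GL$-invariant space. This space contains $\omega(z)^2\partial_w$ for every linear form $\omega$ and vector $w$ with $\omega(w)\ne0$. Such fields span all quadratic fields.

Krener's theorem~\cite{Krener} states that if the Lie algebra of a family of vector fields has full rank at a point, then the set reachable from that point within any positive time has interior. Apply it to the time-reversed fields acting on second-order Taylor expansions at $e$, starting from the identity map. The rank is full by the above. After inverting the maps, we obtain an open set $\mathcal O$ of pairs. Each pair consists of a point $z$ near $e$ and the expansion at $z$ of a short program that sends $z$ to $e$.

Fix a pair in $\mathcal O$ with point $\hat z$ and linear part $g$, and choose $\varphi=\varphi_\zeta$ with $\varphi(e)=\hat z$. Following $\varphi$ by the elements of $\mathcal O$ over $\hat z$ proves (a). For (b), put $Q=g\,D\varphi(e)$. For $z$ near $e$, the open set $\mathcal O$ contains an element over $\varphi(z)$ with linear part $Q\,D\varphi(z)^{-1}$. $\square$

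\section*{IV. Linear response around loops}

\textbf{Lemma 5.} \emph{Every matrix in $\GL$ is the derivative at $e$ of a loop.}

The proof uses the skew-gradient structure of activator-inhibitor systems~\cite{Yanagida}. The use of vanishing minors and permuted eigendirections is adapted from the theory of semigroups with interior~\cite{SM} and from Ref.~\cite{BDP}. All steps are proved here.

\subsection*{A. Gentle paths}

Call a $C^1$ path $x(t)$ \emph{gentle} if $|x_i+1|\le0.15$, $|\dot x_i|\le1$, and $\dot x_i$ is Lipschitz with constant $1$. Along such a path starting from $e$, all cells have $-2.02\le y_i\le-1.91$, and oscillators have $|\dot y_i|\le0.98$. The stimulus
\[
a_i=\dot y_i-\kappa x_i+y_i-\beta-2(y_{i-1}+y_{i+1}-2y_i)
\]
then lies in $[1,7]$ and is admissible.

Let $S\subset\GL$ be the semigroup of propagators of $\dot w=L(x(t))w$ along gentle paths that start and end at rest at $x_i=-1.1$. Its interior $S^\circ$ satisfies $SS^\circ\subset S^\circ$ and $S^\circ S\subset S^\circ$. The loops of Lemma 4(a) can be taken gentle, so $S^\circ$ has elements arbitrarily close to $e^{L_+}$.

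Let $J=\mathrm{diag}(-\kappa\delta I_N,\,I_{N'})$ and $g^\dagger=J^{-1}g^TJ$. For real $\mu$, the matrix
\[
JL-\mu J=\begin{pmatrix}\kappa(m+\mu\delta)&\kappa\Pi^T\\ \kappa\Pi&-G-\mu\end{pmatrix}
\]
is symmetric, so $L^\dagger=L$. Running a path backwards therefore replaces its propagator $g$ by $g^\dagger$. Both $S$ and $S^\circ$ are closed under $\dagger$.

For $c\in[-1.1,-0.9]$, let $P_c$ be the propagator of a gentle uniform path from rest at $-1.1$ to rest at $c$, chosen continuously in $c$. Going out, waiting and returning gives
\begin{equation}
P_c^\dagger\,e^{TL_c}P_c\in S\qquad\text{for all }T\ge0 .
\label{pal}
\end{equation}

At the two ends of this interval, $m=0.63$ and $m=-0.57$. The Schur complement test gives
\begin{equation}
JL_++35J>0,\qquad JL_--25J<0,
\label{def}
\end{equation}
because $(0.63-35\delta)\times26>\kappa$ and $(0.57-25\delta)\times25>\kappa$.

A definite quadratic form can be diagonalized together with $J$. Hence each of $L_\pm$ has real eigenvalues and a $J$-orthogonal eigenbasis, with $N'$ vectors that are $J$-positive and $N$ that are $J$-negative. For $L_+$, the positive vectors have eigenvalues above $-35$ and the negative ones below. For $L_-$, the \emph{negative} vectors have eigenvalues above $25$ and the positive ones below. This is the reversal described in the main text.

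\subsection*{B. Every leading minor vanishes somewhere}

Take $g\in S^\circ$ close to $e^{L_+}$ and put $h=g^\dagger g\in S^\circ$. By Eq.~(\ref{def}), $Je^{2L_+}-e^{-70}J>0$. Hence the symmetric matrix $Jh-e^{-70}J$ is also positive definite, and $h$ is diagonal in a $J$-orthogonal basis. After perturbing its diagonal entries and reordering, we may assume $|h_1|>\dots>|h_n|$.

Let $\Delta_j(g)$ be the $j$th leading principal minor of a matrix $g$ in this basis. Let $V$ be the $n\times j$ matrix formed by the first $j$ basis vectors. Then $\Delta_j(g)$ is a nonzero constant times $\det(V^TJgV)$.

\emph{Claim: for each $1\le j<n$, $\Delta_j$ vanishes somewhere in $S^\circ$.} Suppose not, and fix $g_0\in S^\circ$. By Eq.~(\ref{pal}), $g_0^\dagger P_c^\dagger e^{TL_c}P_cg_0\in S^\circ$. So the symmetric $j\times j$ matrix
\[
\Xi(c,T)=(P_cg_0V)^T\,Je^{TL_c}\,(P_cg_0V)
\]
is nonsingular for all $c$ and $T$, and its signature is constant.

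Since $S^\circ$ is open, we can choose $g_0$ to satisfy two generic conditions. The projection of $P_{-1.1}g_0V$ on the $J$-positive eigenvectors of $L_+$ has rank $\min(j,N')$. The projection of $P_{-0.9}g_0V$ on the $J$-negative eigenvectors of $L_-$ has rank $\min(j,N)$.

Expand $e^{35T}\Xi(-1.1,T)$ in the eigenbasis of $L_+$. As $T\to\infty$, the coefficients of the positive squares grow and those of the negative squares tend to zero. So $\Xi$ has at least $\min(j,N')$ positive eigenvalues. The same argument for $e^{-25T}\Xi(-0.9,T)$ gives at least $\min(j,N)$ negative eigenvalues. But
\[
\min(j,N')+\min(j,N)>j\qquad\text{for }1\le j<N+N',
\]
a contradiction. This proves the claim.

\subsection*{C. Filling the group}

Fix $j$ and take $g\in S^\circ$ with $\Delta_j(g)=0$. We perturb $g$ so that all its other leading minors become nonzero. To do so, write the leading $j\times j$ block as a product of a $j\times(j-1)$ and a $(j-1)\times j$ matrix. Make these two factors generic, and then make the entries outside the block generic.

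Gaussian elimination now gives $g=l\,w\,u$, where $l$ and $u$ are lower and upper triangular with unit diagonal. The matrix $w$ is monomial, that is, a diagonal matrix times a permutation, and its permutation is the transposition $(j,j+1)$. As $p\to\infty$, both $h^pl^{-1}h^{-p}$ and $h^{-p}u^{-1}h^p$ tend to $I$. Since $h$ is an interior point, $h^pl^{-1}$ and $u^{-1}h^p$ lie in $S^\circ$ for large $p$. Thus $h^pwh^p\in S^\circ$.

The product of these matrices over $j=1,\dots,n-1$ is monomial, and its permutation is an $n$-cycle. Its $2n$th power is a positive scalar matrix in $S^\circ$. So $S^\circ$ contains a positive multiple of a neighborhood of $I$. Any such neighborhood generates the connected group $\GL$ as a semigroup. Hence every element of $\GL$ has a positive multiple in $S^\circ$.

It remains to adjust the scale. Let $w_\pm$ be a signed cyclic permutation of the eigenbasis of $L_\pm$, with determinant $1$. With $c$ the corresponding endpoint, multiply Eq.~(\ref{pal}) on the left by a multiple of $(P_c^\dagger)^{-1}$ and on the right by a multiple of $P_c^{-1}w_\pm$, both taken in $S^\circ$. This gives $\lambda_\pm e^{TL_\pm}w_\pm\in S^\circ$, with $\lambda_\pm>0$ independent of $T$. Its $2n$th power is
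\[
\lambda_\pm^{2n}\,e^{2T\,\mathrm{tr}L_\pm}\,I .
\]
Now $\mathrm{tr}\,L_+<0$, while $\mathrm{tr}\,L_-\ge55N-(5N+4)>0$. So $S^\circ$ contains all sufficiently small and all sufficiently large positive scalars. Hence $I\in S^\circ$ and $S=\GL$.

For the ring this proves Lemma 5. For the chain, a closed gentle path with propagator $g$ may leave the passive cells displaced, by at most $0.11$. Holding $x_i=-1.1$ for a fixed time $T_0$ reduces the displacement by the factor $e^{-2T_0}$. Lemma 4(b) then closes the loop. Its derivative is $Qe^{T_0L_+}g$, which ranges over all of $\GL$. $\square$

\section*{V. Perturbation-induced transitions}

We now prove Theorem 2. Move the origin to $e$, and let maps act on $M$-tuples point by point. Let $\mathcal Z$ be the closure of the set of images of $(z_1,\dots,z_M)$ under programs. It is invariant under programs. The rescaling below is in the spirit of renormalization near homoclinic tangencies~\cite{GTS}.

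\subsection*{A. Affine maps}

By Lemma 5 there are loops $C$ and $E$ with derivatives $I/2$ and $2I$. Define the Koenigs linearizations
\[
\chi=\lim_{p\to\infty}2^pC^p,\qquad \Psi=\Big(\lim_{p\to\infty}2^pE^{-p}\Big)^{-1}.
\]
The limits exist on a complex neighborhood of $0$. Indeed, the iterates there are $O(0.6^p)$, so successive terms differ by $O(2^p\,0.36^p)$. On a small open ball $B$ about $0$, both $\chi$ and $\Psi$ are analytic, injective and tangent to the identity, and
\[
E^p\big(\Psi(2^{-p}w)\big)=\Psi(w).
\]

Given $g\in\GL$ and $\zeta\in\R^n$, let $W_p$ be a fixed loop with derivative $e^{-L_+}g$, followed by $\varphi_{2^{-p}\zeta}$. By Eq.~(\ref{local}), $W_p(C^p(z))=2^{-p}[g\chi(z)+\zeta+o(1)]$. Therefore
\begin{equation}
E^p\circ W_p\circ C^p(z)\longrightarrow\Psi\big(g\chi(z)+\zeta\big)
\qquad\text{if }z\in B\text{ and }g\chi(z)+\zeta\in B .
\label{aff}
\end{equation}

Let $\mathcal K\subset(\R^n)^M$ be the closure of the set of tuples $g\chi(\mathbf z)+\zeta$, where $\mathbf z\in\mathcal Z\cap B^M$, $g\in\GL$ and $\zeta\in\R^n$. It is invariant under orientation-preserving affine maps. By Lemma 2 it contains a tuple of distinct points. By Eq.~(\ref{aff}),
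\begin{equation}
\Psi(\mathcal K\cap B^M)\subset\mathcal Z .
\label{incl}
\end{equation}

\subsection*{B. Shears}

For a loop $\psi$, put $\Theta=D\psi(0)^{-1}\,\chi\circ\psi\circ\Psi$. By Eq.~(\ref{incl}), $\Theta$ maps tuples of $\mathcal K$ near $0$ into $\mathcal K$. Its linear part is $I$. By Lemma 4(a), we can choose $\psi$ so that the coefficient $\gamma$ of $w_1^2$ in the second component of $\Theta(w)$ is nonzero.

With $D_r=\mathrm{diag}(r,r^2,r^{3/2},\dots,r^{3/2})$, Taylor expansion gives
\[
\lim_{r\to0}D_r^{-1}\Theta(D_rw)=(w_1,\;w_2+\gamma w_1^2,\;w_3,\dots,w_n).
\]
Since $\mathcal K$ is closed, it is invariant under this shear. Conjugating by $\GL$ and using $n\ge3$, it is invariant under every map $w\mapsto w+\omega(w)^2w'$, where $\omega$ is a linear form and $\omega(w')=0$.

These maps generate all polynomial shears, as in Derksen's theorem on tame automorphisms (see Ref.~\cite{AKZ}). We recall the argument. A difference of two squares gives $w_2\mapsto w_2+w_1w_3$. Its commutator with $w_3\mapsto w_3+\lambda w_1^\nu$ is $w_2\mapsto w_2+\lambda w_1^{\nu+1}$. By induction, $\mathcal K$ is invariant under $w_i\mapsto w_i+P(w_j)$ for all $i\ne j$ and all polynomials $P$.

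Start from a tuple of distinct points in $\mathcal K$, and apply a linear map that makes their first coordinates distinct. By Lagrange interpolation, shears in $w_1$ give coordinates $2,\dots,n$ any prescribed values. If the prescribed second coordinates are distinct, a shear in $w_2$ then does the same for the first coordinates. Such targets are dense, so $\mathcal K=(\R^n)^M$. By Eq.~(\ref{incl}),
\[
U^M\subset\mathcal Z,\qquad\text{where }U=\Psi(B)\text{ is a neighborhood of }e .
\]

\subsection*{C. Output and on/off protocols}

A program that takes $e$ to $e_*$ maps $U$ onto a neighborhood $U_*$ of $e_*$, so $U_*^M\subset\mathcal Z$. Let $s(m)$ be the string of $\sigma_m$. By Lemma 3, $z^{s(m)}(-T)\in U_*$ for all $m$ once $T$ is large. Holding the stimulus $a(-1/6)$ for time $T$ shows that
\[
\big(z^{s(1)}(0),\dots,z^{s(M)}(0)\big)\in\mathcal Z .
\]
The basins of the SPOD states are open. So a single program $a(t)$ maps every $z_m$ into the basin of $\sigma_m$.

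Finally, extend $a$ by zero and divide time into slots of scaled length $\tau'=\epsilon\tau$. Define an on/off stimulus $\tilde a$ by switching site $i$ on for a slot exactly when $\int_0^t(a_i-\tilde a_i)\,dt'>0$ at the start of that slot. This integral then stays within $\pm\bar a\tau'$. Adding it to $y_i$ turns the equations for $\tilde a$ into those for $a$, up to an error $O(\tau')$. By Gronwall's inequality the $M$ final states change by $O(\tau')$. For all sufficiently small $\tau$ they remain in the same basins, which proves Theorem 2. $\square$

\section*{VI. Implementation of arbitrary logic gates}

Every concatenation of the blocks $01$ and $10$ is an allowed string, so $2q$ oscillators store $q$ bits. Any function from $q$ bits to $q$ bits extends to a map on all SPOD states, and is therefore realized by Theorem 2. For example, six oscillators carry a Fredkin gate whose control line is stored in the array along with the two data lines.

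All maps of a finite set to itself are generated by three maps: a transposition, a full cycle, and a map that merges two elements and fixes the rest. Choose a sequence of protocols for each of these, with a common $\tau$.

Take $r>0$ so small that the closed $r$-ball about each SPOD state lies in its basin and is sent into the correct basin by each of the three sequences. Append to each sequence a pause long enough to bring the images of these balls within $r/2$ of their targets. By Gronwall's inequality there is $r'>0$ such that any disturbance of the equations bounded by $r'$ displaces the result by less than $r/2$.

Thus the $r$-balls are mapped into the correct $r$-balls, and errors do not accumulate. Every map, and every succession of maps, is realized with tolerances $r$ and $r'$ that depend only on the array.

\end{document}
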